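\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbf{C}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pc}{\mathbin{\dot{+}}}
\newcommand{\GP}{\mathsf{GP}}
\newcommand{\Dq}{\D/\!\sim}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Which Categories with Phased Coproducts are Quotients?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Quotienting a category with coproducts by suitable groups of automorphisms leaves it with phased coproducts. Tull proved a converse assuming monic coprojections, transitive phases and a phase generator. We give an exact characterisation: the quotients by transitive choices of automorphisms are precisely the categories whose finite phased coproducts have transitive phases and can be chosen coherently. For monic coprojections and transitive phases, coherence is automatic with at most $\aleph_2$ objects and can fail with $\aleph_3$. Without transitivity, we characterise the countable quotients with monic coprojections by one condition on threefold phased coproducts. The unrestricted converse is false, and none of Tull's three hypotheses can simply be deleted. Finally, distributive phased coproducts in a monoidal category always have transitive phases, which answers his question about compact closed categories.
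\end{abstract}

\maketitle

\section{Introduction}

Projective geometry and quantum theory both identify linear maps which differ by a scalar factor. Direct sums are then no longer coproducts, since the relative phase of the two summands is not determined by the two restrictions of a map. Tull~\cite{Tull} isolated the structure which survives as a \emph{phased coproduct}. He showed that it is present in every quotient $\Dq$ of a category $\D$ with finite coproducts by a \emph{choice of trivial isomorphisms}. We call the categories equivalent to such a $\Dq$ simply \emph{quotients}.

Is every category $\C$ with finite phased coproducts a quotient? If not, which ones are? The main theorem of~\cite{Tull} gives a sufficient condition: $\C$ is a quotient if its coprojections are monic, its phases are \emph{transitive}, and it has an object called a \emph{phase generator}.

In this article we give a condition which is also necessary. Say that phased coproducts are \emph{coherent} if, for any family of objects, the phased coproducts of its finite subfamilies can be arranged into a commutative diagram. Theorem~\ref{thm:main} states that for any category $\C$
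\[
\begin{array}{c}
\C \text{ is a quotient by a transitive}\\ \text{choice of trivial isomorphisms}
\end{array}
\iff
\begin{array}{c}
\C \text{ has coherent finite phased}\\ \text{coproducts with transitive phases.}
\end{array}
\]
Neither monicity nor a phase generator appears.

One might hope that coherence comes for free. For monic coprojections and transitive phases, this turns out to depend on the size of $\C$. Every such category with at most $\aleph_2$ objects is a quotient (Theorem~\ref{thm:aleph2}), while one with $\aleph_3$ objects is not (Example~\ref{ex:aleph3}). No additional set-theoretic axioms are used.

Dropping transitivity allows a second obstruction: a phase of $A \pc A \pc A$ may be invisible on each pair of summands. For countable categories with monic coprojections we show that this is the only obstruction (Theorem~\ref{thm:countable}). It does occur, so the first question above has a negative answer, and the criterion fails with $\aleph_1$ objects. Further examples show that each of Tull's three hypotheses is needed in the presence of the other two.

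In the monoidal setting, by contrast, a hypothesis can be removed. Distributivity implies transitivity (Theorem~\ref{thm:monoidal}), so the latter may be deleted from Tull's correspondence between monoidal categories with phased coproducts and those with coproducts and global phases. This also settles the question, left open in~\cite[\S7]{Tull}, of whether phases in a compact closed category are transitive.

The closest earlier work is~\cite{Tull}, whose main theorem reappears with the same hypotheses as~\cite[Theorem~5.15]{Thesis}; we know of no later strengthening. Our construction for countable categories is a limit of instances of Tull's $\GP$ construction, whereas that of Theorem~\ref{thm:main} uses no distinguished object. The induction behind the bound $\aleph_2$ is modelled on Goblot's vanishing theorem for derived limits~\cite{Goblot}, and similar thresholds occur in the diagram lifting problems of~\cite{GW}. Our counterexamples are linear extensions in the sense of Baues and Wirsching~\cite{BW}, built from the inverse systems of Mitchell~\cite{Mitchell} and of Higman and Stone~\cite{HS}.

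\subsection*{Future work}
For non-transitive phases our criterion requires monic coprojections and a countability condition. We do not have an exact criterion beyond this, and Corollary~\ref{cor:logic} shows that it cannot be first-order. It would also be interesting to classify the categories $\D$ with a given quotient.

\subsection*{Structure of article}
Section~\ref{sec:phased} recalls phased coproducts, and Section~\ref{sec:quot} gives two properties of all quotients. We prove the characterisation in Section~\ref{sec:main} and the bound $\aleph_2$ in Section~\ref{sec:monic}, before treating non-transitive phases in Section~\ref{sec:countable}. Section~\ref{sec:examples} contains the counterexamples, and Section~\ref{sec:monoidal} the results on monoidal and compact categories.

\section{Phased Coproducts}\label{sec:phased}

All categories are small; large ones are covered by enlarging the universe. We count objects up to isomorphism and write composition as juxtaposition. An endomorphism $U$ \emph{fixes} a morphism $m$ if $Um=m$. The definitions in this section are from~\cite{Tull}.

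\begin{definition}
A \emph{phased coproduct} of objects $(A_i)$ is an object $X$ with \emph{coprojections} $\kappa_i\colon A_i\to X$ such that:
\begin{itemize}
\item every family $A_i\to Y$ is the family of \emph{components} $h\kappa_i$ of some $h\colon X\to Y$;
\item if $h,h'$ have the same components then $h'=hU$ for some \emph{phase} $U$, meaning an endomorphism of $X$ fixing every $\kappa_i$.
\end{itemize}
We write $A\pc B$ for a binary phased coproduct. Phased coproducts are \emph{monic} if all coprojections are. A morphism $d\colon A\pc B\to C\pc D$ is \emph{diagonal} if its components factor through $\kappa_C$ and $\kappa_D$ respectively. Phases are \emph{transitive} if for every diagonal $d$ and every phase $U$ of its domain, $dU=Vd$ for some phase $V$ of its codomain.
\end{definition}

A category has finite phased coproducts exactly when it has binary ones and an initial object $0$, and then $A\to A\pc 0$ is invertible~\cite[2.5, 2.6]{Tull}. We use the following facts throughout, often without comment.

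\begin{lemma}\label{lem:basic}
In a category with finite phased coproducts:
\begin{enumerate}
\item A coprojection-preserving morphism between phased coproducts of the same family is invertible. In particular, phases form a group.
\item Partition a finite family into blocks with phased coproducts $X_1,\dots,X_n$. Any phased coproduct of the $X_j$ is one of the whole family. Conversely, if $X$ is a phased coproduct of the whole family, any coprojection-preserving morphisms $X_j\to X$ make it one of the $X_j$.
\item If all components of $h\colon X\to Y$ factor through $m\colon Z\to Y$, then so does $h$.
\item If $d$ is diagonal and $V$ is a phase of its codomain, then $Vd=dU$ for some phase $U$ of its domain.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) is~\cite[2.2]{Tull}. For (2) we argue as in~\cite[2.4]{Tull}. Let $Z$ be a phased coproduct of the $X_j$. Morphisms out of $Z$ with prescribed values on the whole family clearly exist. If $h,h'$ are two such, then $h'\kappa_j=h\kappa_jU_j$ for phases $U_j$ of $X_j$. Choosing $V$ with $V\kappa_j=\kappa_jU_j$ gives $h'=hVW$ for a phase $W$ of $Z$, and $VW$ fixes the whole family. For the converse, any $Z\to X$ with the given components is invertible by (1).

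For (3), choose $l\colon X\to Z$ so that $ml$ has the components of $h$; then $h=mlU$. For (4), $Vd$ and $d$ have the same components.
\end{proof}

By (2), when phased coproducts are monic, so is every coprojection-preserving morphism out of the phased coproduct of a subfamily.

\section{Quotient Categories}\label{sec:quot}

A \emph{choice of trivial isomorphisms} on $\D$ consists of subgroups $\T_A\le\mathrm{Aut}(A)$ such that for all $f\colon A\to B$ and $q\in\T_B$ we have $qf=fp$ for some $p\in\T_A$. It is \emph{transitive} if also each $fp$ with $p\in\T_A$ equals $qf$ for some $q\in\T_B$. The category $\Dq$ identifies $f$ with every $fp$~\cite[3.1]{Tull}.

\begin{definition}
A category is a \emph{(transitive) quotient} if it is equivalent to $\Dq$ for some $\D$ with finite coproducts and some (transitive) choice of trivial isomorphisms.

A \emph{presentation} of $\C$ is a full, identity-on-objects functor $\pi\colon\D\to\C$, where $\D$ has finite coproducts, such that $\pi f=\pi g$ implies $g=fp$ for some $p$ with $\pi p=\id$. It is \emph{transitive} if $\pi f=\pi g$ also implies $g=qf$ for some $q$ with $\pi q=\id$.
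\end{definition}

A category is a (transitive) quotient exactly when it has a (transitive) presentation. Indeed, given a presentation, every element of the monoid $\T_A=\{p\mid \pi p=\id_A\}$ has a right inverse in it, so $\T_A$ is a group. The lifting property holds since $\pi(qf)=\pi f$. Conversely, $\D\to\Dq$ is full and reflects isomorphisms, so we may replace $\D$ by an equivalent category with the objects of $\C$.

A presentation sends finite coproducts to phased coproducts, by~\cite[3.2]{Tull} and Lemma~\ref{lem:basic}. Directly from the definition, any $v$ for which $\pi v$ is a phase of $A+B$ has the form $p+q$ with $p\in\T_A$ and $q\in\T_B$. This applies in particular to $v\in\T_{A+B}$, and likewise to more summands.

\begin{definition}
A \emph{coherent system} for a family $(A_i)_{i\in I}$ consists of a phased coproduct $X_S$ of $(A_i)_{i\in S}$ for each finite $S\subseteq I$, and coprojection-preserving morphisms $X_S\to X_T$ for $S\subseteq T$, together forming a functor. Phased coproducts are \emph{coherent} if every family has a coherent system.
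\end{definition}

\begin{definition}
A \emph{square} for a triple $(A,\Omega,B)$ is a pair of coprojection-preserving morphisms
\[
A\pc\Omega\xrightarrow{\ i\ }A\pc\Omega\pc B\xleftarrow{\ j\ }\Omega\pc B .
\]
The triple is \emph{rigid} if the identity is the only endomorphism fixing both $i$ and $j$. A category has \emph{pairwise phases} if $(A,A,A)$ is rigid for every $A$.
\end{definition}

By Lemma~\ref{lem:basic}, rigidity does not depend on the choice of square. It is symmetric in $A$ and $B$.

\begin{proposition}\label{prop:nec}
Every quotient has coherent finite phased coproducts and pairwise phases. Every transitive quotient has transitive phases.
\end{proposition}
\begin{proof}
Let $\pi\colon\D\to\C$ be a presentation. Coproducts in $\D$ are functorial in $S$, and applying $\pi$ gives a coherent system.

Next write $nA$ for the $n$-fold coproduct of $A$ in $\D$; its coprojections are split monic. Lifting $q_1+\dots+q_m\in\T_{mA}$ along the morphism $nA\to mA$ induced by a function $\varphi$ shows that $q_{\varphi(1)}+\dots+q_{\varphi(n)}\in\T_{nA}$. Suppose that $\pi v$ fixes the inclusions of the first two and the last two summands of $3A$. Then $v=p_1+p_2+p_3$ with $p_1+p_2$ and $p_2+p_3$ in $\T_{2A}$. Hence
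\[
v=(p_1+p_2+p_2)(p_2+p_2+p_2)^{-1}(p_2+p_2+p_3)\in\T_{3A},
\]
and $\pi v=\id$.

Finally, any lift of a diagonal morphism has the form $f+g$. If $\pi$ is transitive, then for trivial $p,q$ we have $(f+g)(p+q)=(p'+q')(f+g)$ with $p',q'$ trivial.
\end{proof}

\section{From Coherent Phased Coproducts to Coproducts}\label{sec:main}

We now turn to the converse. The idea is that in the motivating examples a linear map $f\colon A\to B$ can be recovered from the class of $[f,\id]\colon A\oplus B\to B$, since the identity component removes the ambiguity. Coherence will allow us to compose such retractions.

Let $\C$ have finite phased coproducts with transitive phases, and let $(X_S)$ be a coherent system for a family $(A_i)$. The letters $i,j,k,l$ denote distinct indices, and $X_{ij}$ means $X_{\{i,j\}}$. For $h\colon X_S\to Y$ we write $h|_i$ for its component at $A_i$, and $h|_T$ for its composite with $X_T\to X_S$.

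\begin{definition}
A \emph{link} from $i$ to $j$ is a morphism $r\colon X_{ij}\to A_j$ with $r|_j=\id$. We write $L(i,j)$ for the set of links, and $\pi r=r|_i\colon A_i\to A_j$. For $i,j\in S$, a morphism $h\colon X_S\to Y$ \emph{satisfies} $r$ if $h|_{ij}=h|_j\,r$.
\end{definition}

Every morphism $A_i\to A_j$ is $\pi r$ for some link $r$. If $h$ satisfies $r$, then so does any $gh$. The next lemma is the basis of the construction.

\begin{lemma}\label{lem:elim}
Let $i,j\in S$ and $r\in L(i,j)$. Every $g\colon X_{S\setminus i}\to Y$ has a unique extension to $X_S$ which satisfies $r$.
\end{lemma}
\begin{proof}
Put $B=X_{S\setminus\{i,j\}}$, so that $X_S=X_{ij}\pc B$ and $X_{S\setminus i}=A_j\pc B$. Let $e\colon X_{S\setminus i}\to X_S$ be the given morphism. Choose a diagonal $d\colon X_S\to X_{S\setminus i}$ with components $\kappa_jr$ and $\kappa_B$. Then $de$ is a phase, so after replacing $d$ by $(de)^{-1}d$ we have $de=\id$. Now $gd$ extends $g$ and satisfies $r$.

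Any other such extension $h$ agrees with $gd$ on $X_{ij}$ and $B$. By transitivity, $h=gdU=gVd$ for phases $U,V$. Composing with $e$ gives $g=gV$, so $h=gd$.
\end{proof}

For $r\in L(i,j)$ and $s\in L(j,k)$, let $h\colon X_{ijk}\to A_k$ be the extension of $s$ satisfying $r$, and define $s*r=h|_{ik}\in L(i,k)$. By uniqueness, for any $h\colon X_S\to A_k$ with $i,j,k\in S$,
\begin{equation}\label{eq:star}
h|_{jk}=s\ \text{ and }\ h\text{ satisfies }r\quad\Longrightarrow\quad h|_{ik}=s*r .
\end{equation}

\begin{lemma}\label{lem:links}
Links have the following properties.
\begin{enumerate}
\item $\pi(s*r)=\pi s\,\pi r$, and $(t*s)*r=t*(s*r)$ for links $i\to j\to k\to l$.
\item If $\theta\in L(i,j)$ has $\pi\theta=\id$, then ${-}*\theta\colon L(j,k)\to L(i,k)$ and $\theta*{-}\colon L(k,i)\to L(k,j)$ are bijections.
\item If $r\in L(i,k)$ and $s\in L(j,k)$ have $\pi r=\pi s$, then $r=s*p$ for some $p\in L(i,j)$ with $\pi p=\id$.
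\item If $r\in L(i,j)$ and $r'\in L(i,k)$ have $\pi r=\pi r'$, then $r'=q*r$ for some $q\in L(j,k)$ with $\pi q=\id$.
\item If $a\in L(i,k)$ and $b\in L(j,k)$ are such that $\pi a,\pi b$ form a phased coproduct, then $s\mapsto(s*a,s*b)$ is a bijection $L(k,l)\to L(i,l)\times L(j,l)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $h$ be as in the definition of $s*r$. Then $h|_i=h|_j\,\pi r=\pi s\,\pi r$. Next, any $g$ satisfying $r$ and $s$ satisfies $s*r$. Indeed, $g|_{ijk}$ and $g|_k\,h$ both satisfy $r$ and agree on $X_{jk}$, so they are equal, and we may restrict to $X_{ik}$. Now use Lemma~\ref{lem:elim} twice to extend $t$ to $g\colon X_{ijkl}\to A_l$ satisfying $s$ and $r$. Since $g|_l=\id$, it also satisfies $t$, and hence both triple composites. So both equal $g|_{il}$.

(2) Both components of $\theta$ are identities, so the same morphism is a link $\bar\theta\in L(j,i)$. A morphism satisfies $\theta$ exactly when it satisfies $\bar\theta$. Given $s\in L(j,k)$, its extension $h$ satisfying $\theta$ has $h|_{ik}=s*\theta$. So \eqref{eq:star} gives $(s*\theta)*\bar\theta=h|_{jk}=s$.

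Given $r\in L(k,i)$, let $h$ be the extension of $\theta$ satisfying $r$. Then $h|_i=h|_j=\id$ and $h|_{kj}=\theta*r$, so $h$ satisfies $\theta*r$. By \eqref{eq:star}, $\bar\theta*(\theta*r)=h|_{ki}=r$. Exchanging $\theta$ and $\bar\theta$ gives the remaining two identities.

(3) Let $f=\pi r=\pi s$, and let $h\colon X_{ijk}\to A_k$ be the extension of $s$ satisfying $r$, so that $h|_{ik}=r$. Choose $\theta\in L(i,j)$ with $\pi\theta=\id$. Both components of $h|_{ij}$ are $f$, so $h|_{ij}=f\theta U$ for a phase $U$. Then $p=\theta U$ is a link with $\pi p=\id$ which $h$ satisfies, and $s*p=r$ by \eqref{eq:star}.

(4) Let $\rho\colon X_{ijk}\to X_{jk}$ be the extension of the identity satisfying $r$. Then $d=\rho|_{ik}$ is diagonal, and $s*r=sd$ for all $s\in L(j,k)$. Choose $\theta\in L(j,k)$ with $\pi\theta=\id$. As $r'$ and $\theta d$ have the same components, $r'=\theta dU=\theta Vd$ for phases $U,V$. Take $q=\theta V$.

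(5) By Lemma~\ref{lem:elim}, restriction is a bijection from the morphisms $h\colon X_{ijl}\to A_l$ with $h|_l=\id$ to $L(i,l)\times L(j,l)$. Let $\rho\colon X_{ijkl}\to X_{kl}$ extend the identity and satisfy $b$ and $a$. Then $\rho|_{ijl}$ preserves the coprojections of $A_i,A_j,A_l$, so it is invertible by Lemma~\ref{lem:basic}. Hence $s\mapsto s\rho|_{ijl}$ is a bijection from $L(k,l)$ to the set of such $h$. By \eqref{eq:star}, the restrictions of $s\rho$ to $X_{il}$ and $X_{jl}$ are $s*a$ and $s*b$.
\end{proof}

\begin{theorem}\label{thm:main}
For any category $\C$ the following are equivalent:
\begin{enumerate}
\item $\C$ is a transitive quotient;
\item $\C$ is a quotient and has transitive phases;
\item $\C$ has coherent finite phased coproducts with transitive phases;
\item $\C$ has finite phased coproducts with transitive phases, and the family $(A,n)\mapsto A$ indexed by $\mathrm{ob}\,\C\times\N$ has a coherent system.
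\end{enumerate}
\end{theorem}
\begin{proof}
Proposition~\ref{prop:nec} gives (1)$\Rightarrow$(2)$\Rightarrow$(3), and (3)$\Rightarrow$(4) is trivial. Assume (4). Let $\mathbf E$ be the category with objects $(A,n)$ whose morphisms are the links $(A,n)\to(B,m)$ with $n<m$, composed by $*$, together with formal identities. For each $A$ choose links
\[
(A,0)\to(A,1)\to(A,2)\to\cdots
\]
each sent by $\pi$ to $\id_A$. Let $\D$ be the category of these sequences, viewed as ind-objects of $\mathbf E$. Thus $\D$ has the objects of $\C$, and
\[
\D(A,B)=\varprojlim\nolimits_n\varinjlim\nolimits_m\mathbf E\big((A,n),(B,m)\big).
\]
By Lemma~\ref{lem:links}(2), the connecting maps are bijections in the range $n<m$. Hence $\D(A,B)\cong L((A,n),(B,m))$ for any $n<m$, and under these bijections composition is $*$. So $\pi$ induces a full functor $\D\to\C$.

Apply Lemma~\ref{lem:links}(3) to the indices $(A,0),(A,1),(B,2)$, and (4) to $(A,0),(B,1),(B,2)$. We find that $\pi f=\pi g$ implies $g=fp=qf$ for some $p,q$ sent to identities.

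It remains to find coproducts. If $A_i$ is initial then $\kappa_j\colon A_j\to X_{ij}$ is invertible, so $L(i,j)$ is a singleton. Hence $0$ is initial in $\D$. Finally, apply Lemma~\ref{lem:links}(5) to $(A,0),(B,1),(A\pc B,2),(Y,3)$. It shows that any lifts of the coprojections of $A\pc B$ form a coproduct in $\D$. So $\pi$ is a transitive presentation.
\end{proof}

Since condition (3) is necessary for a quotient with transitive phases, it holds in every category covered by~\cite[Theorem~4.3]{Tull}.

\section{Monic Phased Coproducts}\label{sec:monic}

To build coherent systems we need to glue morphisms along a common summand. The second case of the following lemma is for use in Section~\ref{sec:countable}.

\begin{lemma}\label{lem:glue}
Let $i,j$ be a square for $(A,\Omega,B)$ with codomain $X$. Suppose that phases are transitive, or that there is a morphism $A\to\Omega$. Then:
\begin{enumerate}
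\item for every phase $W$ of $\Omega\pc B$ there is a phase $V$ of $X=(A\pc\Omega)\pc B$ with $Vj=jW$;
\item if $f\colon A\pc\Omega\to Y$ and $g\colon\Omega\pc B\to Y$ agree on $\Omega$, there is $h\colon X\to Y$ with $hi=f$ and $hj=g$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The morphism $j$ is diagonal, which settles the transitive case. In the other case there is a retraction $r\colon A\pc\Omega\to\Omega$ of $\kappa_\Omega$. Choose a diagonal $d\colon X\to\Omega\pc B$ with components $\kappa_\Omega r$ and $\kappa_B$, adjusted by a phase so that $dj=\id$. Lemma~\ref{lem:basic}(4) gives phases $V,W'$ with $Wd=dV$ and $Vj=jW'$. Then $W=Wdj=dVj=W'$.

(2) Choose $k$ with $ki=f$ and $k\kappa_B=g\kappa_B$. Then $g=kjW$ for a phase $W$. Take $h=kV$ with $V$ as in (1).
\end{proof}

The definition of a coherent system makes sense on any downward closed collection of finite sets of indices.

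\begin{lemma}\label{lem:cube}
Let $\C$ have monic finite phased coproducts with transitive phases, and consider a family indexed by a disjoint union $I\cup K$. Suppose that $I$ is finite and $|K|\le3$, or that $|I|\le\aleph_n$ and $|K|\le2-n$ for some $n\in\{0,1,2\}$. Then any coherent system on the finite sets not containing $K$ extends to all finite subsets of $I\cup K$.
\end{lemma}
\begin{proof}
First let $I$ be finite, and let $Z$ be a phased coproduct of the whole family. We construct compatible coprojection-preserving morphisms $m_S\colon X_S\to Z$ for the sets $S\not\supseteq K$. It suffices to do so on the maximal such sets, with agreement on pairwise intersections. Let $K=\{a,b,c\}$, and write $Iab$ for $I\cup\{a,b\}$, and so on.
\begin{itemize}
\item Choose $m_{Iab}$ arbitrarily.
\item As $X_{Iac}=X_{Ia}\pc A_c$, we may choose $m_{Iac}$ to agree with it on $X_{Ia}$.
\item The resulting morphisms on $X_{Ib}$ and $X_{Ic}$ agree on $X_I$. Lemma~\ref{lem:glue} gives a common extension $m_{Ibc}$.
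\end{itemize}
For smaller $K$, perform only the first $|K|$ steps, omitting the missing letters.

For each $S\supseteq K$ now choose any phased coproduct $X_S$ and any coprojection-preserving $m_S\colon X_S\to Z$. Every $m_S$ is monic. So by Lemma~\ref{lem:basic}(3), $m_T$ factors uniquely through $m_S$ whenever $T\subseteq S$. These factorisations preserve coprojections. By uniqueness they form a functor extending the given one.

For infinite $I$ we use induction on $n$. Well-order $I$ in type at most $\omega_n$. Then each initial segment $I_{<\alpha}$, for $\alpha\in I$, is finite if $n=0$ and has size at most $\aleph_{n-1}$ otherwise. We extend the system to the finite subsets of $I_{<\alpha}\cup K$ by recursion on $\alpha$. The subsets of $K$ are covered by the finite case, and at limits we take unions. When we come to add $\alpha$, the system is already defined on those finite subsets of $I_{<\alpha}\cup K\cup\{\alpha\}$ which omit $\alpha$ or omit an element of $K$. The previous case of the lemma, applied to $I_{<\alpha}$ and $K\cup\{\alpha\}$, completes the step.
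\end{proof}

\begin{theorem}\label{thm:aleph2}
Every category with at most $\aleph_2$ objects and monic finite phased coproducts with transitive phases is a transitive quotient.
\end{theorem}
\begin{proof}
Pass to a skeleton. Lemma~\ref{lem:cube} with $n=2$ and $K=\emptyset$ gives condition (4) of Theorem~\ref{thm:main}.
\end{proof}

\section{Non-Transitive Phases}\label{sec:countable}

In this section $\C$ has monic finite phased coproducts and pairwise phases, which need not be transitive. Call $A$ a \emph{summand} of $\Omega$ if $\Omega$ is a phased coproduct of $A$ and some other object.

\begin{lemma}\label{lem:rigid}
If $A$ and $B$ are summands of $\Omega$, then $(A,\Omega,B)$ is rigid.
\end{lemma}
\begin{proof}
We show that if there is a morphism $A\to\Omega$ and $(A,\Omega,B\pc B')$ is rigid, then so is $(A,\Omega,B)$. Applying this on each side of the rigid triple $(\Omega,\Omega,\Omega)$ proves the lemma.

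Let $V$ fix a square for $(A,\Omega,B)$ with codomain $X=A\pc(\Omega\pc B)$. Take a square
\[
X\xrightarrow{\ m\ }Z\xleftarrow{\ m'\ }(\Omega\pc B)\pc B'
\]
for $(A,\Omega\pc B,B')$. As $mV$ and $m'$ agree on $\Omega\pc B$, Lemma~\ref{lem:glue} gives $V'\colon Z\to Z$ with $V'm=mV$ and $V'm'=m'$. Then $V'$ fixes a square for $(A,\Omega,B\pc B')$, so $V'=\id$. Since $m$ is monic, $V=\id$.
\end{proof}

\begin{lemma}\label{lem:push}
Let $A,B,Y$ be summands of $\Omega$, and let $i,j$ be a square for $(A,\Omega,B)$ with codomain $X$. Let $f\colon A\pc\Omega\to Y\pc\Omega$ and $g\colon\Omega\pc B\to Y\pc\Omega$ both have component $\kappa_\Omega$ at $\Omega$. Then there is a unique $h\colon X\to Y\pc\Omega$ with $hi=f$ and $hj=g$.
\end{lemma}
\begin{proof}
We begin with an observation about a square $i,j$ for any rigid triple $(A,\Omega,B)$:
\begin{equation}\label{eq:easy}
\text{if $hi=h'i$ and $hj=h'j$, and $hi$ or $hj$ is monic, then $h=h'$.}
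\end{equation}
By symmetry, suppose $hj$ is monic. We have $h'=hV$ for a phase $V$ of $(A\pc\Omega)\pc B$, and $Vj=jW$ for a phase $W$. Then $hjW=hj$, so $W=\id$. Thus $V$ fixes $i$ and $j$, and $V=\id$.

Now take a square $i',j'$ for $(Y,\Omega,B)$ with codomain $X'$. Lemma~\ref{lem:glue} gives $\rho\colon X\to X'$ and $\sigma\colon X'\to Y\pc\Omega$ with
\[
\rho i=i'f,\qquad \rho j=j',\qquad \sigma i'=\id,\qquad \sigma j'=g .
\]
So $\sigma\rho$ has the required property. Any other such $h$ equals $\sigma\rho V$ for a phase $V$ of $(A\pc\Omega)\pc B$. Write $Vj=jW$; then $g=hj=gW$. By Lemma~\ref{lem:glue} there is a phase $V'$ of $(Y\pc\Omega)\pc B$ with $V'j'=j'W$.

Both triples are rigid by Lemma~\ref{lem:rigid}. The morphisms $\rho V$ and $V'\rho$ restrict to $i'f$ along $i$ and to the monomorphism $j'W$ along $j$, so they are equal by \eqref{eq:easy}. Likewise $\sigma V'$ and $\sigma$ restrict to $\id$ along $i'$ and to $g$ along $j'$, so they are equal. Hence $h=\sigma\rho V=\sigma V'\rho=\sigma\rho$.
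\end{proof}

\begin{theorem}\label{thm:countable}
Let a category have monic finite phased coproducts, and objects $J_0,J_1,\dots$ such that every object is a summand of some $J_n$. (This holds if it has countably many objects.) Then it is a quotient if and only if it has pairwise phases.
\end{theorem}
\begin{proof}
Necessity is Proposition~\ref{prop:nec}. For sufficiency, put $\Omega_0=0$ and $\Omega_{n+1}=\Omega_n\pc J_n$. Each object is a summand of $\Omega_n$ for all large $n$. For each $A$ choose phased coproducts $A^n=A\pc\Omega_n$, and morphisms $e_n\colon A^n\to A^{n+1}$ which together with $\Omega_{n+1}\to A^{n+1}$ form a square for $(A,\Omega_n,J_n)$.

Let $\D_n$ have the objects of $\C$. Its morphisms $A\to B$ are the diagonal morphisms $f\colon A^n\to B^n$ which preserve the coprojection of $\Omega_n$; this is Tull's $\GP$ construction at $\Omega_n$. By monicity, the equation $f\kappa_A=\kappa_B\,\pi f$ defines a full functor $\pi\colon\D_n\to\C$. For $f\in\D_{n+1}(A,B)$, Lemma~\ref{lem:basic}(3) and monicity give a unique $f'$ with $fe_n=e_nf'$. This defines functors $\D_{n+1}\to\D_n$ commuting with $\pi$. Let $\D$ be the limit of this tower.

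\emph{Fullness.} If $A$ is a summand of $\Omega_n$, then $\D_{n+1}(A,B)\to\D_n(A,B)$ is surjective. Indeed, given $f'$, use Lemma~\ref{lem:glue} to glue $e_nf'$ to the coprojection $\Omega_{n+1}\to B^{n+1}$. Hence $\pi\colon\D\to\C$ is full.

\emph{Fibres.} Let $f,g\in\D(A,B)$ have $\pi f=\pi g$. For some large $n$ choose a phase $U_n$ of $A^n$ with $g_n=f_nU_n$. Lift it to $U'\in\D_{n+1}(A,A)$. Then $g_{n+1}$ and $f_{n+1}U'$ agree on $A^n$ and on $\Omega_{n+1}$. So $g_{n+1}=f_{n+1}U'V$ for a phase $V$ of $A^n\pc J_n$.

Let $\kappa$ denote the coprojections of $\Omega_{n+1}$. We have $V\kappa=\kappa W$ for a phase $W$ of $\Omega_n\pc J_n$, and
\[
\kappa=g_{n+1}\kappa=f_{n+1}U'\kappa W=\kappa W,
\]
so $W=\id$. Hence $U_{n+1}=U'V$ lies in $\D_{n+1}(A,A)$, restricts to $U_n$, and has $g_{n+1}=f_{n+1}U_{n+1}$. Continuing, we obtain $p\in\D(A,A)$ with $\pi p=\id$ and $g=fp$.

\emph{Coproducts.} The object $0$ is initial in each $\D_n$, since $\Omega_n\to0\pc\Omega_n$ is invertible. Lift the coprojections of $X=A\pc B$ to morphisms $a,b$ of $\D$. Then $a_n,b_n$ form a square for $(A,\Omega_n,B)$. For any $Y$ and all large $n$, Lemma~\ref{lem:push} shows that
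\[
\D_n(X,Y)\to\D_n(A,Y)\times\D_n(B,Y)
\]
is a bijection; the morphism $h$ which it provides is diagonal by Lemma~\ref{lem:basic}(3). Taking limits, $a,b$ form a coproduct in $\D$. So $\pi$ is a presentation.
\end{proof}

\section{Categories which are not Quotients}\label{sec:examples}

Our examples all come from the following construction of~\cite{BW}. Let $F$ be a presheaf of abelian groups on a category $\B$. Let $t$ assign to composable morphisms an element $t(g,f)\in F(\mathrm{dom}\,f)$, zero when $f$ or $g$ is an identity, such that
\begin{equation}\label{eq:cocycle}
f^*t(h,g)-t(h,gf)+t(hg,f)-t(g,f)=0 .
\end{equation}
The \emph{linear extension} $\B_{F,t}$ has the objects of $\B$. Its morphisms $A\to B$ are pairs $(f,\varphi)$ with $f\colon A\to B$ and $\varphi\in F(A)$, composed by
\[
(g,\psi)(f,\varphi)=(gf,\ \varphi+f^*\psi+t(g,f)).
\]
An initial object with $F(0)=0$ remains initial.

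\begin{lemma}\label{lem:ext}
Let $A+B$ be a coproduct in $\B$ such that $F(A+B)\to F(A)\times F(B)$ is surjective, with kernel $N(A,B)$. Then $(\kappa_A,0),(\kappa_B,0)$ form a phased coproduct in $\B_{F,t}$, which is monic if $\kappa_A,\kappa_B$ are. Its phases are the $(\id,\nu)$ with $\nu\in N(A,B)$. For any morphism $(d,\varphi)$ into it,
\begin{equation}\label{eq:pull}
(\id,\nu)(d,\varphi)=(d,\varphi)(\id,d^*\nu).
\end{equation}
\end{lemma}
\begin{proof}
The component of $(h,\chi)$ at $A$ is $(h\kappa_A,\ \kappa_A^*\chi+t(h,\kappa_A))$, and similarly at $B$. So all pairs of components occur. They determine $h$, and determine $\chi$ up to an element $\nu\in N(A,B)$, while $(h,\chi)(\id,\nu)=(h,\chi+\nu)$. The other claims follow from the formula for composition.
\end{proof}

\begin{example}\label{ex:triple}
Let $\B$ be the category of finite sets, and $t=0$. Let $F(X)$ be the group of functions $X^3\to\Z/2$ which vanish on triples with a repeated entry. The surjectivity in Lemma~\ref{lem:ext} holds by extension by zero, so $\B_{F,0}$ is a countable category with monic finite phased coproducts. Since $F(2)=0$, each $(\id,\nu)$ with $\nu\in F(3)$ fixes a square for $(1,1,1)$. But $F(3)\neq0$. So phases are not pairwise, and $\B_{F,0}$ is not a quotient.
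\end{example}

\begin{example}\label{ex:aleph1}
Theorem~\ref{thm:countable} fails with $\aleph_1$ objects. We use an inverse system of the kind found in~\cite{HS}. For $\alpha<\omega_1$, let $G_\alpha$ be the free abelian group on the injections $\alpha\to\N$ with coinfinite image. The restriction maps are surjective, and $\varprojlim G_\alpha=0$. Indeed, along a compatible family the size of the support is non-decreasing, and so eventually constant. A non-zero family would therefore give an injection $\omega_1\to\N$.

Let $\B$ be the product of the poset $\omega_1$ with the category of finite sets, and put $F(\alpha,X)=G_\alpha^X$. By Lemma~\ref{lem:ext}, $\C=\B_{F,0}$ has monic finite phased coproducts. Its phases are pairwise, since $A\pc A\pc A$ has no non-trivial phases at all.

Put $A=(0,1)$ and $B_\beta=(\beta,1)$. The phases of $A\pc B_\beta=(\beta,2)$ form the group $N_\beta=\ker(G_\beta\to G_0)$. Suppose $\pi\colon\D\to\C$ is a presentation. Since isomorphisms lift, we may take $(\beta,2)$ to be the coproduct $A+B_\beta$ in $\D$. For $p\in\T_A$ let $\nu_\beta(p)\in N_\beta$ be the phase $\pi(p+\id)$.

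Every phase has this form. Indeed it is some $\pi(p+q)$, and lifting $q$ along any retraction $A+B_\beta\to B_\beta$ gives an element $p'+q\in\T_{A+B_\beta}$, which we may cancel. For $\beta\le\gamma$ and any $b\colon B_\beta\to B_\gamma$ in $\D$ we have $(p+\id)(\id+b)=(\id+b)(p+\id)$. By \eqref{eq:pull}, $\nu_\gamma(p)$ restricts to $\nu_\beta(p)$. Hence every element of $N_\beta$ extends to an element of $\varprojlim G_\alpha=0$. As $N_1\ne0$, $\C$ is not a quotient.
\end{example}

We next construct categories which fail to be coherent. For a presheaf $G$ of abelian groups on a poset $\Lambda$, write $H^n(\Lambda;G)=\varprojlim^nG$. This is computed by cochains $z(\alpha_0,\dots,\alpha_n)\in G(\alpha_0)$, for $\alpha_0\le\dots\le\alpha_n$, with the usual coboundary $\partial$. Every class has a \emph{normalised} representative, which vanishes when two arguments coincide.

Suppose that each element of $\Lambda$ has finitely many predecessors, and that each non-empty finite set with an upper bound has a join. Let $z$ be a normalised $3$-cocycle. Let $\B$ be the category of finite sets $X$ with a \emph{colouring} $c\colon X\to\Lambda$ whose image is bounded above, and colour-preserving maps. For non-empty $X$ let $|X|$ be the join of its colours. Set $F(\emptyset)=0$, and otherwise
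\[
F(X)=\Big(\prod_{x\in X}G(c(x))\Big)\Big/\ \text{image of }G(|X|).
\]
For $f\colon X\to Y$ and $g\colon Y\to Z$, let $t(g,f)$ be the class of $\big(z(c(x),|X|,|Y|,|Z|)\big)_{x\in X}$. For $\mu\le\alpha\le\beta\le\gamma\le\delta$, the equation $\partial z=0$ reads
\begin{equation}\label{eq:z}
z(\mu,\beta,\gamma,\delta)-z(\mu,\alpha,\gamma,\delta)+z(\mu,\alpha,\beta,\delta)-z(\mu,\alpha,\beta,\gamma)=z(\alpha,\beta,\gamma,\delta)|_\mu .
\end{equation}
So the left side of \eqref{eq:cocycle} comes from $G(|X|)$, and vanishes in $F(X)$. Define $\C(\Lambda,G,z)$ to be $\B_{F,t}$ if $\Lambda$ is directed. Otherwise, define it to be $\B_{F,t}$ with a new terminal object $\top$ adjoined, having no morphisms to the old objects.

\begin{proposition}\label{prop:colour}
$\C(\Lambda,G,z)$ has finite phased coproducts. They are monic if $\Lambda$ is directed, and have transitive phases if the restriction maps of $G$ are surjective. If they are coherent, then $z$ is a coboundary.
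\end{proposition}
\begin{proof}
If the colours of $X$ and $Y$ have a common upper bound, Lemma~\ref{lem:ext} applies to their disjoint union, and adjoining $\top$ does not affect the conclusion. Any other pair of objects has coproduct $\top$; this does not occur when $\Lambda$ is directed.

For non-empty $X,Y$, the group $N(X,Y)$ consists of the classes of the pairs $(p|_X,q|_Y)$ with $p\in G(|X|)$ and $q\in G(|Y|)$. If $G$ has surjective restrictions, then $d^*\colon N(X',Y')\to N(X,Y)$ is surjective for each diagonal $d$. So \eqref{eq:pull} gives transitivity, which is trivial for morphisms into $\top$.

Suppose that the family of singletons, one of each colour, has a coherent system. The set $S_\alpha=\{\mu\mid\mu\le\alpha\}$, coloured by inclusion, is a phased coproduct of its points. So we obtain a functor $\alpha\mapsto S_\alpha$ on $\Lambda$. It sends $\alpha\le\beta$ to a morphism $(\text{inclusion},u(\alpha,\beta))$.

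Put $\tilde G(\alpha)=\prod_{\mu\le\alpha}G(\mu)$. Restriction embeds $G$ in $\tilde G$, and $F(S_\alpha)=\tilde G(\alpha)/G(\alpha)$. Lift $u$ to a cochain $\tilde u$ with values in $\tilde G$, and put $\tilde t(\alpha,\beta,\gamma)=(z(\mu,\alpha,\beta,\gamma))_{\mu\le\alpha}$. Functoriality says that $b=\tilde t+\partial\tilde u$ takes values in $G$. By \eqref{eq:z}, $\partial b=\partial\tilde t=z$.
\end{proof}

Thus every non-zero class in $H^3(\Lambda;G)$ gives a category which is not a quotient. To find such classes we use the following result of Goblot~\cite{Goblot} and Mitchell~\cite{Mitchell}: \emph{if $\Lambda$ is a directed set of cofinality $\aleph_n$, then $H^{n+2}(\Lambda;-)=0$, while $H^{n+1}(\Lambda;M)\ne0$ for some $M$.}

We compare our examples with the hypotheses of~\cite[Theorem~4.3]{Tull}. Recall that $I$ is a \emph{phase generator} if, for phases $U,V$, each of the following forces $U=V$:
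\begin{itemize}
\item $\nabla U=\nabla V$, where $\nabla\colon I\pc I\to I$ has identity components;
\item $Um=Vm$, where $m\colon I\pc I\to A\pc B$ is a diagonal monomorphism.
\end{itemize}

\begin{example}[No phase generator]\label{ex:aleph3}
Let $\Lambda$ be the poset of finite subsets of $\omega_3$, and choose $M$ with $H^4(\Lambda;M)\neq0$. Put $\tilde M(\alpha)=\prod_{\mu\le\alpha}M(\mu)$. The cochain complex of $\tilde M$ is the product over $\mu$ of those of the contractible posets $\{\alpha\mid\alpha\ge\mu\}$ with constant coefficients $M(\mu)$. So it has no cohomology in positive degrees. Hence $G=\tilde M/M$ has $H^3(\Lambda;G)\cong H^4(\Lambda;M)\ne0$, and its restriction maps are surjective.

We obtain a category with $\aleph_3$ objects and monic finite phased coproducts with transitive phases which is not a quotient. The bound in Theorem~\ref{thm:aleph2} is therefore optimal.
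\end{example}

\begin{example}[No monicity]\label{ex:sphere}
Let $\Lambda$ be the poset of non-empty proper subsets of a five-element set, and let $G$ be constant at $\Z/2$. The nerve of $\Lambda$ is a $3$-sphere, so $H^3(\Lambda;G)\ne0$. We obtain a countable category with finite phased coproducts and transitive phases which is not a quotient. Here $\top$ is a phase generator, since every morphism out of $\top\pc\top=\top$ is the identity.
\end{example}

\begin{example}[No transitivity]
Let $\Lambda$ be the poset of finite subsets of $\omega_2$, and choose $M$ with $H^3(\Lambda;M)\neq0$. Let $G(\alpha)$ be free abelian on the pairs $(\beta,m)$ with $\beta\supseteq\alpha$ and $m\in M(\beta)$, the restriction maps being inclusions. The evident map $G\to M$ is surjective and $H^4(\Lambda;-)=0$, so $H^3(\Lambda;G)\ne0$. We obtain a category with monic finite phased coproducts which is not a quotient.

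The singleton $I$ of colour $\emptyset$ is a phase generator. The first condition holds because $(h,\chi)(\id,\nu)=(h,\chi+\nu)$. For the second, suppose that the phase of $X\pc Y$ given by $p\in G(|X|)$ and $q\in G(|Y|)$ fixes a diagonal morphism out of $I\pc I$. By \eqref{eq:pull}, $p=q$ in $G(\emptyset)$. Since $G(|X|)\cap G(|Y|)=G(|X|\cup|Y|)$, the phase is trivial.
\end{example}

The same construction gives categories covered by Theorem~\ref{thm:aleph2} but not by~\cite{Tull}. Take $\Lambda=\N$, $G(n)=\Z^n$ with the projections, and $z=0$. Given any object $I$, let $X$ be $I$ together with one point of a larger colour $n\geq1$. A non-zero element of $\ker(G(n)\to G(n-1))$, placed on one summand, gives a non-trivial phase of $X\pc X$ fixing $I\pc I$. So there is no phase generator.

\begin{corollary}\label{cor:logic}
A category with monic finite phased coproducts is elementarily equivalent to a quotient if and only if it has pairwise phases. No set of first-order sentences characterises the quotients, even among categories with monic finite phased coproducts and transitive phases.
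\end{corollary}
\begin{proof}
Having monic finite phased coproducts, pairwise phases or transitive phases are first-order properties. By the L\"owenheim--Skolem theorem, every category has a countable elementary subcategory. The first claim now follows from Proposition~\ref{prop:nec} and Theorem~\ref{thm:countable}. For the second, Example~\ref{ex:aleph3} is not a quotient, but its countable elementary subcategories are, by Theorem~\ref{thm:aleph2}.
\end{proof}

\section{Monoidal and Compact Categories}\label{sec:monoidal}

Phased coproducts in a monoidal category are \emph{distributive} if each functor $A\otimes(-)$ and $(-)\otimes A$ preserves binary phased coproducts, with every phase of the image being the image of a phase~\cite[5.1]{Tull}. Let $\C$ have distributive finite phased coproducts, not necessarily monic. We suppress associators and unitors.

Let $Q=I\pc I$, where $I$ is now the monoidal unit, with coprojections $k_1,k_2$. Choose $e\colon Q\to I$ with identity components. We first let the phases of $Q$ act on every phased coproduct.

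\begin{lemma}\label{lem:act}
Each phase $u$ of $Q$ induces a phase $u_{A,B}$ of every phased coproduct $A\pc B$, in such a way that:
\begin{enumerate}
\item $fu_{A,B}=u_{C,D}f$ for every diagonal $f\colon A\pc B\to C\pc D$;
\item every phase of $A\otimes Q=A\pc A$ is $u_{A,A}$ for some $u$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $X=A\pc B$ choose $\delta_X\colon X\to X\otimes Q$ with components $\kappa_A\otimes k_1$ and $\kappa_B\otimes k_2$. Then $(X\otimes e)\delta_X$ is a phase, so we may arrange that it is the identity. Since $(X\otimes u)\delta_X$ has the same components as the split monomorphism $\delta_X$, there is a unique phase $u_{A,B}$ with
\[
(X\otimes u)\delta_X=\delta_Xu_{A,B}.
\]

(1) Let $Y=C\pc D$. Comparing components, $\delta_Yf=(f\otimes Q)\delta_XW$ for a phase $W$. Applying $Y\otimes e$ gives $f=fW$. Moreover
\[
\delta_Yu_{C,D}f=(Y\otimes u)(f\otimes Q)\delta_XW=(f\otimes Q)\delta_Xu_{A,B}W .
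\]
Applying $Y\otimes e$ again gives $u_{C,D}f=fu_{A,B}W$. Hence $fu_{A,B}=u_{C,D}fW^{-1}=u_{C,D}f$. The case $f=\id$ shows that $u_{A,B}$ does not depend on $\delta_X$.

(2) We may take $\delta_{A\otimes Q}=A\otimes\delta_Q$, so that $u_{A,A}=A\otimes u_{I,I}$. Applying $e\otimes Q$ to the equation defining $u_{I,I}$ gives $uP=Pu_{I,I}$, where $P=(e\otimes Q)\delta_Q$ is a phase. So every phase of $Q$ is some $u_{I,I}$, and distributivity gives the claim.
\end{proof}

\begin{theorem}\label{thm:monoidal}
Distributive finite phased coproducts in a monoidal category have transitive phases.
\end{theorem}
\begin{proof}
Let $U$ be a phase of $X=A\pc B$. We show that $U=u_{A,B}\,v_{B,A}$ for some phases $u,v$ of $Q$. Lemma~\ref{lem:act}(1) then gives $fU=u_{C,D}\,v_{D,C}\,f$ for every diagonal $f\colon A\pc B\to C\pc D$.

The object $Z=X\otimes Q$ is a phased coproduct in two ways:
\[
X\xrightarrow{x_1=X\otimes k_1}Z\xleftarrow{x_2=X\otimes k_2}X,
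\qquad
A\otimes Q\xrightarrow{a=\kappa_A\otimes Q}Z\xleftarrow{b=\kappa_B\otimes Q}B\otimes Q .
\]
Both refine to four summands $A_1,A_2,B_1,B_2$, with coprojections $\kappa_A\otimes k_n$ and $\kappa_B\otimes k_n$. Choose $V\colon Z\to Z$ with $Vx_1=x_1U$ and $Vx_2=x_2$. It fixes the four coprojections. So by Lemma~\ref{lem:act}(2) there are $u,v$ with $Va=au_{A,A}$ and $Vb=bv_{B,B}$.

Let $V_A$ be the phase induced by $u$ on $Z=A_1\pc(A_2\pc B_1\pc B_2)$. For this decomposition $a$ and $x_1$ are diagonal, while $b$ and $x_2$ factor through the second coprojection. Similarly let $V_B$ be the phase induced by $v$ on $Z=B_1\pc(B_2\pc A_1\pc A_2)$. By Lemma~\ref{lem:act}(1),
\begin{align*}
V_Aa&=au_{A,A}, & V_Ab&=b, & V_Ax_1&=x_1u_{A,B}, & V_Ax_2&=x_2,\\
V_Ba&=a, & V_Bb&=bv_{B,B}, & V_Bx_1&=x_1v_{B,A}, & V_Bx_2&=x_2 .
\end{align*}
Hence $W=(V_AV_B)^{-1}V$ fixes $a$, $b$ and $x_2$. As it fixes $a$ and $b$, distributivity gives $W=U'\otimes Q$ for a phase $U'$ of $X$. Then $x_2=Wx_2=x_2U'$. Both $x_1$ and $x_2$ are split by $X\otimes e$, so $U'=\id$ and $V=V_AV_B$. Finally $x_1U=Vx_1=x_1u_{A,B}\,v_{B,A}$, which proves the claim.
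\end{proof}

Recall that a \emph{choice of global phases} is a group of invertible central scalars.

\begin{corollary}\label{cor:corr}
Up to monoidal equivalence, Tull's $\GP$ construction and the quotient by global phases give a one-to-one correspondence between monoidal categories with
\begin{itemize}
\item distributive, monic finite phased coproducts;
\item distributive, monic finite coproducts and a choice of global phases.
\end{itemize}
\end{corollary}
\begin{proof}
This is~\cite[Corollary~5.14]{Tull}, except that there the first class is also required to have transitive phases. That is automatic by Theorem~\ref{thm:monoidal}.
\end{proof}

\begin{example}
Monicity cannot be removed from Corollary~\ref{cor:corr}. Let $\C_1$ be the category of Example~\ref{ex:sphere}. Let $\M$ be the linear extension of the category of non-empty finite sets by $F(X)=(\Z/2)^X/\text{constants}$, with $t=0$. Form $\C$ from $\C_1$ and $\M$ by adding exactly one morphism from each object of $\C_1$ to each object of $\M$. Below, $X,X'$ lie in $\M$ and $Y,Y'$ in $\C_1$. The category $\C$ has the phased coproducts of $\C_1$ and $\M$, together with coproducts $Y+X=X$.

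Let $X\otimes X'$, $X\otimes Y$ and $Y\otimes X$ be cartesian products, coloured through $Y$, with $X\otimes\top=\top\otimes X=\top$. Put $Y\otimes Y'=\emptyset$. On morphisms between such products set
\[
(f,\varphi)\otimes(g,\psi)=\big(f\times g,\ (x,y)\mapsto\varphi(x)+\psi(y)\big).
\]
This is functorial because $|X\times Y|=|Y|$. The coherence isomorphisms are the usual bijections paired with $0$, and are natural because $z$ is normalised. All remaining morphisms and equations are forced, since they lie in a hom-set out of $\emptyset$, into $\top$, or from $\C_1$ to $\M$.

Products preserve disjoint unions, and the phases of a disjoint union are given by a constant on each summand. The cases involving $\top$, $Y+X$ or $Y\otimes Y'$ give ordinary coproducts. So phased coproducts in $\C$ are distributive. They are not coherent, as those of $\C_1$ are not. Hence $\C$ is not a quotient.
\end{example}

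We end with the phased version of Houston's theorem~\cite{Houston} that finite coproducts in a compact closed category are biproducts. Tull obtained it assuming transitive phases, and asked whether these are automatic.

\begin{corollary}
A compact closed category with finite phased coproducts has transitive phases, and has finite phased biproducts in the sense of~\cite[6.1]{Tull}.
\end{corollary}
\begin{proof}
Its phased coproducts are distributive by~\cite[Lemma~7.2]{Tull}, so its phases are transitive by Theorem~\ref{thm:monoidal}. A compact closed category with finite phased coproducts and transitive phases has finite phased biproducts by~\cite[Corollary~7.3]{Tull}.
\end{proof}

\end{document}
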